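\documentclass[12pt,a4paper]{amsart}

\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\Alg}{\mathbf{Alg}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Con}{Con}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Ima}{Im}

\begin{document}
\title[Decomposition of algebras]{Decomposition of algebras with modular congruence lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that an algebra with a one-element subalgebra and a modular congruence lattice of finite height factors uniquely into directly indecomposable algebras. This gives the common generalization of the Birkhoff--Ore theorem and J\'onsson's theorem asked for by McKenzie, McNulty and Taylor. The result extends to diagrams of algebras indexed by a small category, with the hypotheses imposed one object at a time.
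\end{abstract}
\maketitle

\section{Introduction}
Fix a set of finitary operation symbols. A \emph{pointed algebra} is an algebra for these operations, in the sense of universal algebra, with a chosen element $o$ such that $\{o\}$ is a subalgebra. Pointed algebras and the homomorphisms preserving $o$ form a category $\Alg$. We call a functor $A\colon\cC\to\Alg$, with $\cC$ a small category, a \emph{persistence algebra}. It is \emph{pointwise modular of finite height} if each congruence lattice $\Con A_x$ is modular and of finite height. Single algebras correspond to the category $\cC$ with just one morphism.

Our motivation is the problem of finding the natural scope of the Krull--Remak--Schmidt theorem. An account of this subject is given by McKenzie, McNulty and Taylor \cite[Chapter 5]{MMT}. For an algebra $A$ with a one-element subalgebra, two classical theorems deduce unique factorization from properties of $\Con A$. The Birkhoff--Ore theorem \cite{Birkhoff,Ore} assumes that $\Con A$ has finite height and that the congruences permute, which implies that $\Con A$ is modular. J\'onsson's theorem of 1966 \cite{Jonsson} replaces permutability by modularity, but assumes that $A$ is finite. Finiteness is used in a counting argument, which shows that certain congruences permute after all.

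Is it enough that $\Con A$ be modular of finite height? This question is posed in \cite[Chapter 5]{MMT} and studied by Freese \cite{Freese}, and to our knowledge it has remained open. The closest further results need identities which hold throughout a variety. J\'onsson and Tarski \cite{JT} and Crawley and J\'onsson \cite{CJ} assume an operation with $a+o=a=o+a$. Gumm and Herrmann \cite{GH} assume that every algebra in the variety generated by $A$ has a modular congruence lattice. Modularity of the single lattice $\Con A$ is much weaker. For example, an open square in $\R^2$, with the operations $ta+(1-t)a'$ for $0<t<1$, has one congruence for each linear subspace of $\R^2$. These congruences do not all permute, and the variety generated by the square contains the two-element semilattice.

\subsection{Contributions}
We answer the question affirmatively.

\begin{thm}
\label{t:single}
An algebra with a one-element subalgebra and a modular congruence lattice of finite height is a finite product of directly indecomposable algebras, and the factors are unique up to order and isomorphism.
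\end{thm}

This is a special case of the following result.

\begin{thm}
\label{t:main}
A persistence algebra which is pointwise modular of finite height is a product of indecomposable persistence algebras. The factors are unique up to order and isomorphism, and each occurs with finite multiplicity.
\end{thm}

For vector spaces, existence is the decomposition theorem for pointwise finite-dimensional persistence modules, see Botnan and Crawley-Boevey \cite{BCB}, and uniqueness is Azumaya's theorem \cite{Azumaya}. A recent extension within the linear theory is due to Bauer, Gusel and Scoccola \cite{BGS}. Uniqueness in that theory comes from local endomorphism rings. Our algebras have no endomorphism rings, and the next result serves as a substitute.

\begin{thm}
\label{t:exchange}
Suppose that $B\times C\cong D\times E$ is pointwise modular of finite height and that $B$ is indecomposable. Then, after interchanging $D$ and $E$ if necessary, there is a persistence algebra $D'$ with $D\cong B\times D'$ and $C\cong D'\times E$.
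\end{thm}

The main point of the proof is that two decompositions produce an abelian group, acting on the algebra, which measures their failure to be compatible. Fitting's lemma can then be applied to this group.

\begin{rem}
The method for passing from single algebras to diagrams comes from \cite[\S 3]{BCB}, where it is credited in turn to an argument of Ringel. One applies Fitting's lemma at each object, notes that the resulting decompositions fit together, and uses pointwise bounds to pass to the limit of a chain of refinements. Our abelian group plays the part of the centre in \cite{JT,CJ,GH}. What is new is its construction from the decompositions themselves, using only the base point and the modularity of $\Con A$.
\end{rem}

\section{Preliminaries}
Morphisms of persistence algebras are natural transformations, and products are formed pointwise. A persistence algebra $A$ is \emph{trivial} if every $A_x$ has one element. It is \emph{indecomposable} if it is non-trivial and $A\cong B\times C$ implies that $B$ or $C$ is trivial. A \emph{congruence} $\theta$ on $A$ consists of congruences $\theta_x$ on the $A_x$ which are respected by the maps $A_f\colon A_x\to A_y$. It is \emph{total} if $A/\theta$ is trivial. The congruence lattice of a quotient algebra is an interval in the original one, so being pointwise modular of finite height passes to direct factors. A formula involving elements of persistence algebras is to be read at each object separately.

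If a single algebra has a one-element subalgebra $\{o\}$, then the factors of any direct decomposition are pointed by the coordinates of $o$. The number of non-trivial factors is at most the height of the congruence lattice. Thus Theorem~\ref{t:single} follows from Theorem~\ref{t:main}.

Given $A=B\times C$, we identify $B$ with $B\times\{o\}$ and $C$ with $\{o\}\times C$. The projections then become idempotent endomorphisms $\pi$ and $\pi'$ of $A$, with images $B$ and $C$. We always write $\alpha$ and $\alpha'$ for the kernel congruences of $\pi$ and $\pi'$, and $0$ for the equality relation.

A \emph{decomposition operation} on $A$ (see \cite{CJT}) is a morphism $g\colon A\times A\to A$ satisfying
\begin{equation}
\label{eq:band}
g(a,a)=a,\qquad g(g(a,a'),a'')=g(a,a'')=g(a,g(a',a'')).
\end{equation}
A product has the decomposition operation which takes the first coordinate from $a$ and the second from $a'$. Conversely, given $g$, the map $a\mapsto(g(a,o),g(o,a))$ is an isomorphism $A\to g(A,o)\times g(o,A)$, with inverse the restriction of $g$, and it carries $g$ to the operation just described. In particular, if $A$ is indecomposable, then $g$ is one of the two projections $A\times A\to A$.

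\subsection{Modularity}
In this subsection $A=B\times C$ is a single pointed algebra and $\Con A$ is modular. Both lemmas also hold with $B$ and $C$ interchanged. The first is well known, and is a case of Gumm's shifting lemma \cite{Gumm}.

\begin{lem}
\label{l:shift}
Let $\kappa\le\alpha$ be a congruence. If $(b,c)\mathrel\kappa(b,c')$ for one $b\in B$, then this holds for all $b\in B$. Hence $\kappa=0\times\kappa|_C$ is determined by its restriction to $C$.
\end{lem}
\begin{proof}
For $b'\in B$ we have
\[
(b',c)\mathrel{\alpha'}(b,c)\mathrel\kappa(b,c')\mathrel{\alpha'}(b',c').
\]
So the two ends are related by $\alpha\wedge(\alpha'\vee\kappa)=(\alpha\wedge\alpha')\vee\kappa=\kappa$.
\end{proof}

The second lemma is our basic tool. It resembles the rigidity lemma for complete varieties \cite[\S 4]{Mumford}. Nothing is assumed about the congruences of $Y$ or of $B\times Y$.

\begin{lem}
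\label{l:rigid}
Let $Y$ be a pointed algebra and let $t\colon B\times Y\to C$ be a homomorphism such that $t(b,-)$ is surjective for every $b\in B$. If $t(o,y)=t(o,y')$, then $t(b,y)=t(b,y')$ for all $b\in B$.
\end{lem}
\begin{proof}
Put $c=t(b,y)$ and $c'=t(b,y')$, and suppose that $c\ne c'$. Let $\kappa\le\alpha$ be the smallest congruence on $A$ relating $(b,c)$ and $(b,c')$. It is the equivalence relation generated by the pairs $(p(b,c),p(b,c'))$, where $p$ runs through the maps $p(a)=F(a,a_1,\dots,a_n)$ with $F$ a term and $a_i\in A$.

By Lemma~\ref{l:shift}, the $\kappa$-class of $(o,c)$ has more than one element. Hence for some such $p$ the elements $p(b,c)$ and $p(b,c')$ are distinct, and one of them is $(o,c)$. Writing $a_i=(b_i,c_i)$, we obtain
\[
F(b,b_1,\dots,b_n)=o,\qquad F(c,c_1,\dots,c_n)\ne F(c',c_1,\dots,c_n).
\]
Choose $y_i\in Y$ with $t(b_i,y_i)=c_i$. Since $F(o,\dots,o)=o$, we have
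\begin{align*}
F(c,c_1,\dots,c_n)&=t\bigl(F(b,b_1,\dots,b_n),F(y,y_1,\dots,y_n)\bigr)\\
&=t\bigl(F(o,o,\dots,o),F(y,y_1,\dots,y_n)\bigr)\\
&=F\bigl(t(o,y),t(o,y_1),\dots,t(o,y_n)\bigr).
\end{align*}
The same calculation with $c'$ and $y'$ ends in the same element, which is a contradiction.
\end{proof}

\section{Decomposition}
\label{s:exist}
We begin with the existence statement of Theorem~\ref{t:main}. This is the argument of \cite[\S 3]{BCB}, with congruences in place of submodules.

Let $A$ be pointwise modular of finite height. A trivial persistence algebra is the empty product, so assume that $A$ is non-trivial. A \emph{factorization} is a set $I$ of non-total congruences such that $A\to\prod_{\theta\in I}A/\theta$ is an isomorphism. One example is $\{0\}$. Write $I\le J$ if there is a map $p_{IJ}\colon J\to I$ such that each $\theta\in I$ is the intersection of the members of $p_{IJ}^{-1}(\theta)$. Distinct members of $I$ have total join, so a non-total congruence contains at most one of them. It follows that $p_{IJ}$ is unique and that $\le$ is a partial order.

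If $\theta\in I$ and $A/\theta$ is a product of two non-trivial factors, we obtain a larger factorization on replacing $\theta$ by the kernels of the maps from $A$ to these factors. So we need a maximal factorization, and Zorn's lemma provides one once we have bounded an arbitrary non-empty chain $T$.

For $\lambda=(\lambda_I)$ in $\Lambda=\varprojlim_{I\in T}I$, the congruences $\lambda_I$ increase with $I$. Thus
\[
\theta[\lambda]=\bigcup_{I\in T}\lambda_I
\]
is a congruence. Fix an object $x$, and let $I(x)$ be the set of $\theta\in I$ such that $\theta_x$ is not total. Its size is at most the height of $\Con A_x$, and $p_{IJ}$ maps $J(x)$ onto $I(x)$. Choose $I\in T$ with $I(x)$ as large as possible. For $J\ge I$ in $T$, the map $J(x)\to I(x)$ is then a bijection, and it does not change the component at $x$.

It follows that $\theta[\lambda]_x$ is non-total exactly when $\lambda_J\in J(x)$ for all $J\in T$. These $\lambda$ correspond bijectively to the members of $I(x)$, and they satisfy $\theta[\lambda]_x=(\lambda_I)_x$. Therefore
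\[
A_x\to\prod_{\lambda\in\Lambda}A_x/\theta[\lambda]_x
\]
is an isomorphism. Moreover, given $J\in T$ and $\theta\in J$, we may take $I\ge J$ above, and we see that $\theta_x$ is the intersection of the $\theta[\lambda]_x$ with $\lambda_J=\theta$. As $x$ was arbitrary, the non-total $\theta[\lambda]$ form a factorization which is an upper bound for $T$.

\section{Comparison of two decompositions}
\label{s:compare}
Here we construct the abelian group attached to a pair of decompositions. No chain condition is needed for this.

\subsection{Translations}
In the next two lemmas $A=B\times C$ is a single pointed algebra with $\Con A$ modular. A \emph{shear} is a homomorphism $B\times C\to C$, written $(b,c)\mapsto\varphi_b(c)$, such that each $\varphi_b$ is a permutation of $C$ and $\varphi_o=\id$. In this case $(b,c)\mapsto(b,\varphi_b(c))$ is an automorphism of $A$, so $(b,c)\mapsto\varphi_b^{-1}(c)$ is a shear as well.

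\begin{lem}
\label{l:shear}
Let $g\colon A\times A\to A$ be a homomorphism with $g(a,a)=a$ for all $a$. Then $\varphi_b(c)=\pi'g((b,c),(o,c))$ defines a shear, and
\[
\pi'g((b,c),(b',c'))=\varphi_b\varphi_{b'}^{-1}\bigl(\pi'g((o,c),(o,c'))\bigr).
\]
Interchanging the arguments of $g$ replaces each $\varphi_b$ by its inverse.
\end{lem}
\begin{proof}
Define $t\colon B\times(C\times A)\to C$ by $t(b,(c,a))=\pi'g((b,c),a)$. Taking $a=(b,c)$ shows that $t(b,-)$ is surjective. If $c''=\pi'g((o,c),a)$, then $t(o,-)$ takes the value $c''$ at both $(c,a)$ and $(c'',(o,c''))$. Lemma~\ref{l:rigid} therefore gives
\[
\pi'g((b,c),a)=\varphi_b\bigl(\pi'g((o,c),a)\bigr).
\]
In the same way, with $\varphi'_b(c)=\pi'g((o,c),(b,c))$, we get
\[
\pi'g(a,(b,c))=\varphi'_b\bigl(\pi'g(a,(o,c))\bigr).
\]
Apply these two formulas, in either order, to $\pi'g((b,c),(b,c))=c$. The result is $\varphi_b\varphi'_b=\varphi'_b\varphi_b=\id$. Clearly $\varphi$ is a homomorphism with $\varphi_o=\id$, and all of the assertions follow.
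\end{proof}

\begin{lem}
\label{l:group}
Let $\varphi$ be a shear and let $G$ be the group generated by the permutations $\varphi_b$.
\begin{enumerate}
\item $G$ is abelian, and the map $G\to C$, $\tau\mapsto\tau(o)$, is injective.
\item The image $Z_C$ of this map is a subalgebra of $C$. Writing $z+c=\tau(c)$ for $z=\tau(o)$, the map $Z_C\times C\to C$, $(z,c)\mapsto z+c$, is a homomorphism.
\end{enumerate}
\end{lem}
\begin{proof}
The homomorphism $t(b,(b',c))=\varphi_{b'}\varphi_b(c)$ is surjective for each fixed $b$, and $t(o,(b',c))=t(o,(o,\varphi_{b'}(c)))$. By Lemma~\ref{l:rigid} we have $\varphi_{b'}\varphi_b=\varphi_b\varphi_{b'}$. Thus $G$ is abelian.

Let $F$ be an $n$-ary operation and let $\tau_1,\dots,\tau_n\in G$. By inserting factors $\varphi_o=\id$, we can write $\tau_i=\varphi_{b_{i1}}^{\epsilon_1}\cdots\varphi_{b_{ir}}^{\epsilon_r}$, with $r$ and the signs $\epsilon_j=\pm1$ independent of $i$. Put $b_j=F(b_{1j},\dots,b_{nj})$ and $\tau=\varphi_{b_1}^{\epsilon_1}\cdots\varphi_{b_r}^{\epsilon_r}$. Then
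\begin{equation}
\label{eq:compatible}
F(\tau_1(c_1),\dots,\tau_n(c_n))=\tau\bigl(F(c_1,\dots,c_n)\bigr)
\end{equation}
for all $c_i\in C$. In particular $\tau(o)=F(\tau_1(o),\dots,\tau_n(o))$. This proves (2), provided that the stabilizer $G_o$ of $o$ is trivial.

If all $\tau_i$ belong to $G_o$, then so does $\tau$. Hence the $G_o$-orbits are the classes of a congruence $\kappa_C$ on $C$. Put $\kappa=0\times\kappa_C\le\alpha$. Let $\gamma$ be the kernel of $\varphi\colon A\to C$, and let $\delta$ be the inverse image of $\kappa_C$ under $\varphi$. We claim that
\[
\gamma\wedge\alpha=0,\qquad \kappa\le\alpha'\vee\gamma,\qquad \kappa\vee\gamma\le\delta,\qquad \delta\wedge\alpha'=\gamma\wedge\alpha'.
\]
The first holds because the $\varphi_b$ are injective. The second follows from
\[
(b',c)\mathrel{\alpha'}(b,c)\mathrel\gamma(o,\varphi_b(c))\mathrel{\alpha'}(b',\varphi_b(c)).
\]
The third holds because the $\varphi_b$ commute with $G_o$. For the fourth, note that $G_o$ fixes every $\varphi_b(o)$. Thus $\delta$ and $\gamma$ have the same restriction to $B$, and Lemma~\ref{l:shift} applies. Now the modular law gives
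\[
\kappa\vee\gamma=(\kappa\vee\gamma)\wedge(\alpha'\vee\gamma)=\bigl((\kappa\vee\gamma)\wedge\alpha'\bigr)\vee\gamma\le(\delta\wedge\alpha')\vee\gamma=\gamma.
\]
So $\kappa\le\gamma\wedge\alpha=0$, and $G_o$ is trivial.
\end{proof}

Thus $Z_C$ is an abelian group with zero $o$ which acts on $C$. By (2), the operations of the algebra are additive on $Z_C$, so addition and subtraction in $Z_C$ are algebra homomorphisms. In any sum written below, all terms except possibly the last belong to the group which is acting.

The construction is natural. Suppose that $B$ and $C$ are persistence algebras with every $\Con(B_x\times C_x)$ modular, and that $\varphi\colon B\times C\to C$ is a morphism which is a shear at each object. For $f\colon x\to y$ in $\cC$ we have $C_f\varphi_b^{\pm1}=\varphi_{B_f(b)}^{\pm1}C_f$. Hence $C_f$ sends $(Z_C)_x$ into $(Z_C)_y$, and $C_f(z+c)=C_f(z)+C_f(c)$. So $Z_C$ is a persistence subalgebra of $C$, and its action on $C$ is a morphism.

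\subsection{The induced operation on a factor}
\label{s:induced}
Now let $A$ be a persistence algebra with every $\Con A_x$ modular, and suppose given two decompositions
\[
A=B\times C=D\times E.
\]
Let $g$ be the decomposition operation of the second one. Its projections onto $D$ and $E$ are $\rho=g(-,o)$ and $\rho'=g(o,-)$. Define operations on $B$ and $C$ by $g_B(b,b')=\pi g(b,b')$ and $g_C(c,c')=\pi'g(c,c')$, and put
\[
h=\pi\rho|_B,\qquad h'=\pi\rho'|_B,\qquad N=\pi'\rho|_B,\qquad M=\pi\rho|_C.
\]
Apply Lemmas~\ref{l:shear} and~\ref{l:group} to $g$, and then again with $B$ and $C$ interchanged. We obtain abelian groups $Z_C\subseteq C$ and $Z_B\subseteq B$, generated by the images of $N$ and $M$ respectively, such that
\begin{equation}
\label{eq:g}
g((b,c),(b',c'))=\bigl(Mc-Mc'+g_B(b,b'),\ Nb-Nb'+g_C(c,c')\bigr).
\end{equation}
The group $Z=Z_B\times Z_C$ acts on $A$ coordinatewise.

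\begin{lem}
\label{l:linear}
For $z,z'\in Z$ and $a,a'\in A$ we have $g(z,z')\in Z$ and
\[
g(z+a,z'+a')=g(z,z')+g(a,a').
\]
\end{lem}
\begin{proof}
Consider the pairs $(z,z')$ for which there is some $z''\in Z$ with $g(z+a,z'+a')=z''+g(a,a')$ for all $a$ and $a'$. They form a subgroup of $Z\times Z$, and taking $a=a'=o$ shows that $z''=g(z,z')$. So it is enough to treat generators of $Z\times Z$. Neither $Z$ nor its action changes if we interchange $B$ and $C$, or the arguments of $g$. We may therefore assume that $z=(o,Nb)$ and $z'=o$.

Define a homomorphism $t\colon C\times(B\times B)\to B$ by
\[
t(c,(b,b'))=M(Nb+c)-Mc+b'.
\]
Then $t(c,(o,b'))=b'$, so $t(c,-)$ is surjective. Also $t(o,(b,o))=MNb=t(o,(o,MNb))$. Lemma~\ref{l:rigid} gives
\[
M(Nb+c)=MNb+Mc.
\]

Next, \eqref{eq:g} shows that $g((b,c),(o,c))=(hb,Nb+c)$. By \eqref{eq:band} it follows that $g((hb,Nb+c),(o,c'))=g((b,c),(o,c'))$. Comparing second coordinates, we find
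\[
g_C(Nb+c,c')=Nb-Nhb+g_C(c,c').
\]
Substituting the last two displayed formulas in \eqref{eq:g}, we see that $z''=(MNb,\,Nb-Nhb)$ has the required property.
\end{proof}

Consequently each of $\pi,\pi',\rho,\rho'$, and hence any composite $u$ of them, sends $Z$ into $Z$ and satisfies
\begin{equation}
\label{eq:equivariant}
u(z+a)=uz+ua\qquad(z\in Z,\ a\in A).
\end{equation}
On $Z$ we have $g(z,z')=\rho z+\rho'z'$, $\pi'=1-\pi$ and $\rho'=1-\rho$. The morphism
\[
K=MN\colon B\to Z_B
\]
measures how far $g_B$ is from being a decomposition operation.

\begin{lem}
\label{l:defect}
On $Z_B$ we have $h'=1-h$ and $K=h-h^2$. For $z,z'\in Z_B$ and $b,b',b''\in B$, writing $w=Kb-Kb'$, we have
\begin{enumerate}
\item $g_B(z+b,z'+b')=hz+(1-h)z'+g_B(b,b')$,
\item $g_B(g_B(b,b'),b'')=-w+g_B(b,b'')$,
\item $g_B(b'',g_B(b,b'))=w+g_B(b'',b')$,
\item $Kg_B(b,b')=Kb+(h-1)w=Kb'+hw$.
\end{enumerate}
\end{lem}
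\begin{proof}
The formula for $h'$ is clear. As $\rho$ is idempotent, we have
\begin{equation}
\label{eq:square}
\pi\rho\pi'\rho=\pi\rho(1-\pi)\rho=(1-h)\pi\rho\quad\text{on }Z,
\end{equation}
and restricting to $Z_B$ gives $K=h-h^2$. Part (1) is obtained by applying $\pi$ to Lemma~\ref{l:linear}.

Put $v=Nb-Nb'\in Z_C$, so that $Mv=w$. By \eqref{eq:g} we have $g(b,b')=(g_B(b,b'),v)$. Using \eqref{eq:g} again, the first coordinates of the identities $g(g(b,b'),b'')=g(b,b'')$ and $g(b'',g(b,b'))=g(b'',b')$ give (2) and (3).

Finally, $\rho b=\rho g(b,b')=\rho v+\rho g_B(b,b')$. Applying $\pi\rho\pi'$ and using \eqref{eq:equivariant} and \eqref{eq:square}, we get $Kb=(1-h)w+Kg_B(b,b')$, which is (4).
\end{proof}

\section{Uniqueness of decompositions}
It remains to prove Theorem~\ref{t:exchange} and to deduce the rest of Theorem~\ref{t:main}. We keep the notation of \S\ref{s:induced}, and assume from now on that $A$ is pointwise modular of finite height.

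\begin{lem}
\label{l:fitting}
Let $u$ be an additive endomorphism of the persistence algebra $Z_B$. For $n\gg0$, depending on $x$, the subgroups $Z'_x=\Ima(u_x^n)$ and $Z''_x=\Ker(u_x^n)$ are independent of $n$. They form persistence subalgebras, and addition is an isomorphism $Z'\times Z''\to Z_B$. Moreover $u$ is invertible on $Z'$ and pointwise nilpotent on $Z''$.
\end{lem}
\begin{proof}
Let $H$ be a subgroup of $(Z_B)_x$ which is also a subalgebra. Since the action is a homomorphism, the $H$-orbits are the classes of a congruence on $B_x$, and the class of $o$ is $H$. So any chain of such subgroups is finite. This applies to the images and the kernels of the powers of $u_x$.

Once both chains are stationary, the usual proof of Fitting's lemma gives $(Z_B)_x=Z'_x\oplus Z''_x$, with $u_x$ invertible on the first summand and nilpotent on the second. Given $f\colon x\to y$, we can use the same $n$ at $x$ and $y$. Then $B_fu_x^n=u_y^nB_f$ shows that $B_f$ respects both summands.
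\end{proof}

The following lemma is the analogue of the statement that an indecomposable has a local endomorphism ring.

\begin{lem}
\label{l:local}
If $B$ is indecomposable, then $h$ or $h'$ is an automorphism of $B$.
\end{lem}
\begin{proof}
We first reduce to the case in which $K$ is pointwise nilpotent. We then correct $g_B$ to a decomposition operation, much as one lifts an idempotent modulo a nil ideal.

\textbf{Step 1: Reduction to nilpotent $K$.} Apply Lemma~\ref{l:fitting} to the restriction of $K$ to $Z_B$. At each object, $K^n$ sends $B$ into $Z'$ for $n\gg0$, and
\[
e=(K|_{Z'})^{-n}K^n\colon B\to Z'
\]
does not depend on such $n$. Hence $e$ is a morphism. By \eqref{eq:equivariant} it satisfies $e(z+b)=z+eb$ for $z\in Z'$. It follows that
\[
Z'\times e^{-1}(o)\to B,\qquad (z,b)\mapsto z+b,
\]
is an isomorphism, with inverse $b\mapsto(eb,-eb+b)$. One of the two factors must be trivial.

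If $e^{-1}(o)$ is trivial, then $B=Z_B$. Applying Lemma~\ref{l:fitting} to $h$, and using indecomposability again, we find that $h$ is invertible or pointwise nilpotent. In the latter case $h'=1-h$ is invertible. So we may assume that $Z'$ is trivial, that is, $K=h-h^2$ is pointwise nilpotent on $Z_B$.

\textbf{Step 2: Correcting $g_B$.} Let $R=\varprojlim_n\Z[X]/(X-X^2)^n$. The element $2X-1$ is a unit of $R$, because its square is $1-4(X-X^2)$. The map
\[
q\mapsto(2X-1)^{-1}\bigl(1-(X-X^2)q^2\bigr)
\]
is a contraction for the $(X-X^2)$-adic metric, so it has a fixed point $q\in R$. Letting $X$ act as $h$, we can regard $q$ as an additive endomorphism of the persistence algebra $Z_B$. Indeed, at any two given objects it acts by one and the same integer polynomial in $h$. On $Z_B$ it commutes with $h$ and $K$, and
\begin{equation}
\label{eq:q}
Kq^2+(2h-1)q-1=0.
\end{equation}

Define a morphism $d\colon B\times B\to B$ by
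\[
d(b,b')=q(Kb-Kb')+g_B(b,b').
\]
Clearly $d(b,b)=b$. With $w=Kb-Kb'$, equation \eqref{eq:equivariant} and Lemma~\ref{l:defect}(4) give
\[
Kd(b,b')=Kb+(Kq+h-1)w=Kb'+(Kq+h)w.
\]
Using parts (1) and (2) of that lemma, we obtain
\begin{align*}
d(d(b,b'),b'')&=q\bigl(Kb-Kb''+(Kq+h-1)w\bigr)\\
&\qquad+hqw-w+g_B(b,b'')\\
&=\bigl(Kq^2+(2h-1)q-1\bigr)w+d(b,b'').
\end{align*}
Using parts (1) and (3), we obtain
\begin{align*}
d(b'',d(b,b'))&=q\bigl(Kb''-Kb'-(Kq+h)w\bigr)\\
&\qquad+(1-h)qw+w+g_B(b'',b')\\
&=-\bigl(Kq^2+(2h-1)q-1\bigr)w+d(b'',b').
\end{align*}
By \eqref{eq:q}, $d$ is a decomposition operation on $B$.

\textbf{Step 3: Inverting $h$ or $h'$.} Since $B$ is indecomposable, $d$ is one of the two projections. If it is the first, then $hb=g_B(b,o)=-qKb+b$. If it is the second, then $h'b=g_B(o,b)=qKb+b$. Thus $h$ or $h'$ has the form $b\mapsto Lb+b$, where $L=\pm qK\colon B\to Z_B$.

We have $L(z+b)=Lz+Lb$ for $z\in Z_B$. Also $L$ is pointwise nilpotent on $Z_B$, so $1+L$ is invertible there. Substitution now shows that $b\mapsto-(1+L)^{-1}Lb+b$ is a two-sided inverse of $b\mapsto Lb+b$.
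\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:exchange}]
Identify the two products with $A$. By Lemma~\ref{l:local}, after interchanging $D$ and $E$ if necessary, $h$ is an automorphism of $B$. Then
\[
s(b,c)=(b,\,Nh^{-1}b+c)
\]
is an automorphism of $A$, and $s(hb,o)=(hb,Nb)=\rho b$ belongs to $D$. Transporting the decomposition $B\times C$ along $s$ does not change the isomorphism types of its factors. So we may assume that $B\subseteq D$.

Let $\beta'$ be the kernel of $\rho'$, so that $D$ is the $\beta'$-class of $o$. The congruences $\alpha'\wedge\beta'$ and $\alpha'$ are both total on $B$. By Lemma~\ref{l:shift} they are equal, so $\alpha'\le\beta'$. In particular $D$ is a union of $\alpha'$-classes. This means that $D=B\times D'$, where $D'=\pi'(D)\cong D/(\alpha'|_D)$.

Now apply Lemma~\ref{l:shift} to the decomposition $D\times E$ and the congruence $\alpha'\le\beta'$. It gives $\alpha'=\alpha'|_D\times0$, and hence
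\[
C\cong A/\alpha'\cong D/(\alpha'|_D)\times E\cong D'\times E.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Existence was shown in Section~\ref{s:exist}. For uniqueness, suppose that
\[
A\cong B\times C\cong\prod_{j\in J}D_j,
\]
with $B$ and the $D_j$ indecomposable. We claim that there is an index $j$ with $B\cong D_j$ and $C\cong\prod_{i\ne j}D_i$.

Fix an object $x$ at which $B$ is non-trivial. The number of $D_j$ which are non-trivial at $x$ is positive and at most the height of $\Con A_x$, and we use induction on this number. Choose one such factor $D_k$, and apply Theorem~\ref{t:exchange} to $D_k$ and $E=\prod_{i\ne k}D_i$. There are two possibilities. If $D_k\cong B\times D'$ and $C\cong D'\times E$, then $D'$ is trivial and we take $j=k$. Otherwise $E\cong B\times E'$ and $C\cong D_k\times E'$ for some $E'$. By induction there is then $j\ne k$ with $B\cong D_j$ and $E'\cong\prod_{i\ne j,k}D_i$. This proves the claim.

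Now take two decompositions of $A$ into indecomposables, and let $B$ be any indecomposable. Evaluating at an object where $B$ is non-trivial shows that it occurs only finitely often in either of them. If it occurs $m$ times in the first, then $m$ applications of the claim show that it occurs at least $m$ times in the second. By symmetry the multiplicities agree. Hence there is a bijection between the two sets of factors under which corresponding factors are isomorphic.
\end{proof}

\end{document}
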